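\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eqD}{\overset{d}{=}}
\newcommand{\toD}{\overset{d}{\longrightarrow}}
\newcommand{\toP}{\overset{p}{\longrightarrow}}

\title{Stationary Regressors and Fixed Effects\\ in Single-Spell Duration Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
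We consider the mixed proportional hazard model with one spell per individual and an individual effect that may be correlated with every regressor. The classical identification theorems for single spells require independent heterogeneity, and those that allow fixed effects require several spells. We show that a single spell is enough when the regressor process is stationary given the individual effect. The regressors need only be observed until exit. If the baseline hazard is smooth, or if the regressor paths are step functions, then the slope, the nonparametric baseline hazard, and the joint distribution of the effect and the regressors are identified if and only if the slope is nonzero and no linear combination of the regressors is constant over time. No instrument, rare-event approximation, or moment condition on the effect is used. If the regressors are also recorded before the spell begins, stationarity at one lag suffices. For regressors with discrete jumps and a short pre-spell record, we give closed-form estimators of the slope and of relative increments of the integrated baseline hazard. Under smoothness conditions they are $\sqrt n$-consistent and asymptotically normal, and their covariance matrix can be estimated consistently.
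\end{abstract}

\noindent\textbf{Keywords:} duration dependence; mixed proportional hazard; fixed effects; stationarity; time-varying regressors; case-crossover design.

\noindent\textbf{JEL classification:} C14, C23, C41.

\section{Introduction}
\label{sec:introduction}

An exit rate that falls with elapsed duration has two explanations. Each individual's hazard may be falling, or the individuals with high hazards may be leaving first. The mixed proportional hazard model of \citet{lancaster1979} contains both mechanisms, and \citet{elbersridder1982} and \citet{heckmansinger1984} showed that one spell per individual can separate them. Their theorems require the unobserved heterogeneity to be independent of the regressors. This is hard to defend when a regressor is a choice, such as taking a medication or holding a part-time job. The established way to drop independence is to observe two spells for the same individual \citep{chamberlain1985,honore1993}; see the survey of \citet{vandenberg2001}. That is impossible for death, a first birth, or any other event that happens once.

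We ask whether the model can be identified with fixed effects from a single spell, and we answer the question for stationary regressors. Let the duration $\tau$ have hazard
\begin{equation}
A\,\lambda(t)\exp(X_t'\beta)
\label{eq:hazard}
\end{equation}
given an individual effect $A>0$ and a regressor path $X=(X_t)$. The baseline hazard $\lambda$ is an unknown function. Writing $(\theta_sX)_t=X_{t+s}$, we assume that
\begin{equation}
(A,\theta_sX)\eqD(A,X).
\label{eq:stationarity}
\end{equation}
The level, volatility and persistence of the regressors may thus depend on $A$ in any way. The process need not be Markov, ergodic or reversible. Condition \eqref{eq:stationarity} concerns the population that enters the spell. Among survivors the regressors are generally not stationary, and this departure carries the information that we use.

Our first result is a necessary and sufficient condition for identification. When \eqref{eq:stationarity} holds for all $s$, a regressor pattern and a slightly delayed copy of it are equally frequent and select the same individual effects. Any difference in their frequencies among survivors is therefore due to the hazard accumulated along them. Dividing this difference by the exit density removes the unknown distribution of $A$. For a path with a single jump, of size $z$ at time $s$, the resulting ratio at time $t>s$ is
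\begin{equation}
(1-e^{-z'\beta})\,\frac{\lambda(s)}{\lambda(t)}.
\label{eq:one-jump}
\end{equation}
We derive the corresponding ratio for general paths and show that it identifies the whole model, provided that $\beta\neq0$ and the regressors have within-individual variation in every direction. Neither condition can be dropped.

Our second result requires \eqref{eq:stationarity} at only one lag $L$, and so allows seasonality and regressors that are updated on a fixed schedule. It uses a record of the regressors over the $L$ time units before entry. No infinitesimal shift is available here, and the proof rests on a rearrangement inequality.

Our third result concerns estimation. The ratio \eqref{eq:one-jump} is a quotient of two functions that can be estimated by kernel averages. Integrating the quotient gives explicit estimators of $\beta$ and of relative increments of the integrated baseline hazard. They converge at rate $\sqrt n$ even though the baseline hazard and the joint distribution of $(A,X)$ are nonparametric.

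The closest work in econometrics uses time-varying regressors to identify single-spell models. This literature begins with \citet{honore1991} and includes \citet{heckmantaber1994}, \citet{brinch2007}, and \citet{rufwolter2020}; the last paper allows the regressor path to be censored at exit. It established that variation within a spell can replace moment conditions on $A$ and proportionality. \citet{hausmanwoutersen2014} use such variation to obtain $\sqrt n$-consistent estimators with an unrestricted baseline hazard. These results take the heterogeneity to be independent of the regressors. Endogenous regressors have been handled with an instrument \citep{bijwaardridder2005}, or with a second hazard model for the timing of one treatment together with other, exogenous regressors \citep{abbringvandenberg2003}. Here all regressors may be endogenous. Stationarity neither implies nor is implied by independence, so our theorems do not contain the earlier ones.

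A second literature compares an individual's exposure at the time of an event with the same individual's earlier exposure. This is the case-crossover design of \citet{maclure1991}, and the idea of using a time-shifted exposure as a control belongs to it. Its usual justification needs a rare outcome and an exchangeability condition on exposures \citep{vinesfarrington2001,shahnetal2023}. \citet{allisonchristakis2006} pose the problem of fixed effects for nonrepeated events and point out that the design cannot include a control for time. Their remedy estimates the effect of a binary predictor. We know of no earlier result that identifies duration dependence and the distribution of heterogeneity from single spells, without instruments, when all regressors are correlated with the effect and are unobserved after exit. In panel data, stationarity is usually imposed on the errors \citep{manski1987,chernozhukovetal2013}. Restrictions on the regressors that resemble \eqref{eq:stationarity} appear in \citet{arellanobover1995} and \citet{altonjimatzkin2005}.

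Section \ref{sec:model} sets out the model and shows that some restriction on the regressors is needed. Section \ref{sec:identification} gives the identification theorems. Section \ref{sec:estimation} constructs the estimator, Section \ref{sec:asymptotics} gives its limit distribution, and Section \ref{sec:conclusion} concludes. The Appendix contains the proofs.

\section{Fixed effects in a single spell}
\label{sec:model}

\subsection{The model and the data}

Spells are followed up to a horizon $T\in(0,\infty]$. Put
\[
r(x)=e^{x'\beta},\qquad
\Lambda(t)=\int_0^t\lambda(s)\,ds,\qquad
H_t(X)=\int_0^t\lambda(s)r(X_s)\,ds .
\]
The precise meaning of \eqref{eq:hazard} is
\begin{equation}
\Pp(\tau>t\mid A,X)=\exp\{-AH_t(X)\},\qquad 0\le t<T.
\label{eq:model}
\end{equation}
For $t>\tau$, $X_t$ is the value that the regressors would have taken had the spell continued. It is never observed. Unless we say otherwise, the data consist of $\tau\wedge T$ and the path of $X$ on $[0,\tau]\cap[0,T)$.

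A \emph{structure} consists of $\beta$, $\lambda$, and the distribution of $(A,X)$. All structures satisfy the following condition.

\begin{assumption}[Regularity and scale]
\label{ass:regularity}
The effect satisfies $0<A<\infty$. The paths of $(X_t)_{t\in\R}$ are right-continuous with left limits and lie in a bounded subset of $\R^p$. The function $\lambda:[0,T)\to(0,\infty)$ is Borel, $\Lambda(t)<\infty$ for $t<T$, and $\Lambda(t^\circ)=1$ at a fixed $t^\circ\in(0,T)$.
\end{assumption}

Two structures are \emph{observationally equivalent} if they give the data the same distribution. A structure is \emph{identified} in a class if every observationally equivalent member of the class has the same $\beta$, the same $\Lambda$, and the same distribution of $(A,(X_t)_{0\le t<T})$. The last requirement follows from the first two.

\begin{lemma}[Recovery of the heterogeneity]
\label{lem:laplace}
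Let $L\ge0$, and suppose that $X$ is also observed on $[-L,0]$. For $0<s<t<T$, the distribution of $(A,(X_v)_{-L\le v\le s})$ is determined by the distribution of the data, $\beta$, and the restriction of $\Lambda$ to $[0,t]$.
\end{lemma}

\subsection{Why a restriction is needed}

Variation of the regressors within a spell does not by itself identify the model, even when the baseline hazard is known.

\begin{example}[An unidentified sign]
\label{ex:failure}
Let $T=\infty$ and $\lambda\equiv1$, and let $X_t$ start at $0$ and move permanently to $1$ at a random time. In the first structure, $A=1$ and the switching time is exponential with rate $1$. Now take any $\wt\beta>\beta$ and put $a=e^{\beta-\wt\beta}$. In the second structure the slope is $\wt\beta$. A fraction $1/(2-a)$ of individuals have effect $a$ and switch at rate $2-a$. The others have effect $2$ and never switch.

In both structures the probability of neither switching nor exiting by time $t$ is $e^{-2t}$, the density of an observed switch is $e^{-2t}$, and the exit rate after a switch is $e^\beta$. These quantities determine the distribution of the data. Hence any negative slope is observationally equivalent to a positive one.
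\end{example}

\section{Identification from time shifts}
\label{sec:identification}

\subsection{Stationarity and an observable ratio}

\begin{assumption}[Stationary regressors]
\label{ass:stationarity}
Equation \eqref{eq:stationarity} holds for every $s\in\R$.
\end{assumption}

\begin{assumption}[Within-individual variation]
\label{ass:rank}
There is no $b\neq0$ such that $b'X_t$ is almost surely constant in $t$.
\end{assumption}

We consider two classes of structures that satisfy Assumptions \ref{ass:regularity} and \ref{ass:stationarity}.
\begin{itemize}
\item In $\mathcal M_1$, $\lambda$ is continuously differentiable on $[0,T)$. The regressor paths are not restricted further and may have unbounded variation.
\item In $\mathcal M_2$, the paths are step functions, with a finite expected number of jumps in $[0,1]$. The baseline hazard is not restricted further. It may be discontinuous, and it may tend to zero or infinity at the origin, as Weibull hazards do.
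\end{itemize}
Define $V_t=\int_{(0,t]}\lambda(s)\,dr(X_s)$. Explicitly, with a dot denoting a derivative,
\begin{equation}
V_t=
\begin{dcases}
\lambda(t)r(X_t)-\lambda(0)r(X_0)-\int_0^t\dot\lambda(s)r(X_s)\,ds&\text{in }\mathcal M_1,\\
\sum_{0<s\le t}\lambda(s)\{r(X_s)-r(X_{s-})\}&\text{in }\mathcal M_2.
\end{dcases}
\label{eq:V}
\end{equation}
This is the rate at which $H_t$ changes when the regressor path is shifted. The next proposition shows that the data reveal its size relative to the current hazard. Tildes refer to a second structure.

\begin{proposition}[The shift ratio is observable]
\label{prop:ratio}
Suppose that two structures, both in $\mathcal M_1$ or both in $\mathcal M_2$, are observationally equivalent. Then, for almost every $t\in(0,T)$,
\begin{equation}
\frac{V_t}{\lambda(t)r(X_t)}=\frac{\wt V_t}{\wt\lambda(t)\wt r(X_t)}
\qquad\text{a.s.,}
\label{eq:ratio}
\end{equation}
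where both sides are evaluated at a path $X$ drawn from the first structure.
\end{proposition}

The distribution of $(A,X)$ does not appear in either ratio. On a step path with one jump in $(0,t]$, the left-hand side is \eqref{eq:one-jump}. We can now state the main theorem.

\begin{theorem}[Single-spell identification with fixed effects]
\label{thm:main}
Let $\mathcal M$ be $\mathcal M_1$ or $\mathcal M_2$. A structure in $\mathcal M$ is identified in $\mathcal M$ if and only if $\beta\neq0$ and Assumption \ref{ass:rank} holds.
\end{theorem}

With a discrete regressor, proportionality in $X_t$ can be dropped as well. This gives a fixed-effects counterpart of the mixed hazard results of \citet{brinch2007} and \citet{rufwolter2020}.

\begin{corollary}[Nonproportional effects]
\label{cor:nonproportional}
Consider the model with hazard $A\lambda_{X_t}(t)$, where $(A,X)$ is as in $\mathcal M_2$ and $X$ takes values in a given finite set. Each $\lambda_j$ is positive and continuous on $(0,T)$ and integrable near zero. Suppose that:
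\begin{enumerate}[label=(\roman*)]
\item there is no interval $(0,\delta)$ on which all the $\lambda_j$ coincide;
\item for all $j\neq k$ and $0<s<s'<t<T$, there is positive probability that $X$ has exactly one jump in $(0,t]$, that it is from $j$ to $k$, and that it occurs in $(s,s')$.
\end{enumerate}
Then the functions $\lambda_j$ are identified up to a common positive factor.
\end{corollary}

\begin{remark}[Scope of the assumptions]
Stationarity excludes trending regressors and irreversible treatments such as the one in Example \ref{ex:failure}. It suits exposures that turn on and off, when the start of the spell is not a special date for the exposure process. Time-invariant regressors are absorbed by $A$, and common functions of elapsed time are absorbed by $\lambda$.
\end{remark}

\begin{remark}[Censoring]
Let $C$ be a censoring time that is independent of $(\tau,X)$, with $\Pp(C>t)>0$ for $t<T$. Its survival function is identified on $[0,T)$, and dividing by it recovers the distribution of the uncensored data. The identification results therefore continue to hold.
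\end{remark}

\subsection{Stationarity at a single lag}

Assumption \ref{ass:stationarity} fails if the regressors are seasonal, or if they change only at whole months after entry. In these cases \eqref{eq:stationarity} may still hold at a particular lag. Fix $L>0$. Let $\mathcal M(L)$ be the class of structures that satisfy Assumption \ref{ass:regularity}, have $\lambda$ continuous on $[0,T)$, and satisfy $(A,\theta_{-L}X)\eqD(A,X)$.

\begin{theorem}[One lag suffices]
\label{thm:lag}
Suppose that $X$ is also observed on $[-L,0]$. A structure in $\mathcal M(L)$ is identified in $\mathcal M(L)$ if $\beta\neq0$ and
\begin{equation}
\E[(X_0-X_{-L})(X_0-X_{-L})']\quad\text{is positive definite.}
\label{eq:lag-rank}
\end{equation}
\end{theorem}

The conclusion covers all of $[0,T)$, however short $L$ is. The proof measures durations on the scale of the integrated hazard, as in \citet{robinstsiatis1992}. It shows that any disagreement between two candidate scales, on the actual path relative to the lagged path, contributes with a fixed sign to a moment that must vanish. It then uses an iteration toward the origin of the kind introduced by \citet{elbersridder1982}. The condition $0<\lambda(0)<\infty$ plays the same role as in \citet{ridderwoutersen2003}.

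\section{Closed-form estimation}
\label{sec:estimation}

We now work in $\mathcal M_2$ and suppose that $X$ is also observed on $[-L,0]$ for some $L>0$, which may be arbitrarily small.

\subsection{A moment identity}

Let $S_0\le0$ be the last jump time of $X$ up to time zero, and let $S_1<S_2$ be the first two jump times after zero. These are infinite if the jumps do not exist. Let $Z=X_{S_1}-X_0$, with $Z=0$ if $S_1=\infty$. Fix a continuously differentiable $w:\R\to[0,1]$ that equals one on $(-\infty,-L]$ and zero on $[0,\infty)$, and set $w(-\infty)=1$ and $\dot w(-\infty)=0$. Then $w(S_0)$ and $\dot w(S_0)$ are observed.

Fix distinct nonzero jump sizes $z_1,\ldots,z_J$, and let $\mathcal D=\{(s,t):0<s<t<T\}$. For a function $\phi(s,t)$ with compact support in $\mathcal D$ that is differentiable in $s$, define
\begin{align}
N_j(\phi)&=\1(Z=z_j,\ \tau<S_2)\,w(S_0)\phi(S_1,\tau),
\label{eq:N}\\
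M_j(\phi)&=-\1(Z=z_j)\bigg[\int_0^{\tau\wedge S_2}\{\dot w(S_0)\phi(S_1,t)+w(S_0)\partial_s\phi(S_1,t)\}\,dt\notag\\
&\hspace{11em}+\1(S_2<\tau)\,w(S_0)\phi(S_1,S_2)\bigg].
\label{eq:M}
\end{align}
Both are functions of the data alone, and both vanish unless $S_1<\tau$. Let
\begin{equation}
c_j=1-e^{-z_j'\beta},\qquad \rho_j(s,t)=c_j\frac{\lambda(s)}{\lambda(t)},
\label{eq:rho}
\end{equation}
and collect these in vectors $c$ and $\rho(s,t)$ in $\R^J$.

\begin{proposition}[Moment identity]
\label{prop:moment}
Consider a structure in $\mathcal M_2$ with $\lambda$ continuous on $(0,T)$. For every $j$ and every continuously differentiable $\phi$ with compact support in $\mathcal D$,
\begin{equation}
\E[M_j(\phi)]=\E[N_j(\rho_j\phi)].
\label{eq:moment}
\end{equation}
\end{proposition}

The proof applies the rate conservation principle for stationary processes \citep{miyazawa1994} to a weighted survival probability. The weight $w$ removes a boundary term at the time of entry.

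\subsection{The two steps}

Let $\Pp_n$ denote the average over $n$ individuals. For a kernel $K$ and a bandwidth $h$, put $K_{s,t}(u,v)=h^{-2}K\{(u-s)/h\}K\{(v-t)/h\}$. The first step computes
\begin{equation}
\wh f_j(s,t)=\Pp_nN_j(K_{s,t}),\qquad
\wh g_j(s,t)=\Pp_nM_j(K_{s,t}),\qquad
\wh\rho_j=\wh g_j/\wh f_j .
\label{eq:first-step}
\end{equation}

The second step averages $\wh\rho$. Integrating a ratio of kernel estimates in order to regain the parametric rate is a device of \citet{horowitz1996}; see also \citet{newey1994}. Let $k$ be a continuously differentiable probability density with compact support in $\{(s,v,t):0<s<v<t<T\}$. If $c\neq0$, the baseline hazard cancels from the following integrand, so that
\begin{equation}
c=\iiint k(s,v,t)\,\rho(s,v)\frac{\|\rho(v,t)\|}{\|\rho(s,t)\|}\,ds\,dv\,dt .
\label{eq:c-formula}
\end{equation}
If the $z_j$ span $\R^p$, then
\begin{equation}
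\beta=-\Big(\sum_jz_jz_j'\Big)^{-1}\sum_jz_j\log(1-c_j).
\label{eq:beta-formula}
\end{equation}
For the baseline hazard, fix $0<t_0<t_1<T$ and a continuously differentiable probability density $k_0$ with compact support in $(0,t_0)$. For $y\in(t_0,T)$,
\begin{equation}
\Lambda^*(y):=\frac{\Lambda(y)-\Lambda(t_0)}{\Lambda(t_1)-\Lambda(t_0)}=\frac{\Gamma(y)}{\Gamma(t_1)},
\qquad
\Gamma(y)=\int_{t_0}^y\!\int\frac{k_0(s)}{\|\rho(s,t)\|}\,ds\,dt .
\label{eq:Lambda-formula}
\end{equation}
Fix $y_1,\ldots,y_d\in(t_0,T)$ and let $\vartheta=(\beta',\Lambda^*(y_1),\ldots,\Lambda^*(y_d))'$. Equations \eqref{eq:c-formula}--\eqref{eq:Lambda-formula} express $\vartheta$ as a functional $\Psi(\rho)$. The estimator is
\[
\wh\vartheta=\Psi(\wh\rho),
\]
and it is set to zero if this expression is undefined.

\section{Limit theory and inference}
\label{sec:asymptotics}

\begin{assumption}[Sampling, smoothness and bandwidth]
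\label{ass:estimation}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The individuals are independent draws from a structure in $\mathcal M_2$ with $\beta\neq0$, and $z_1,\ldots,z_J$ span $\R^p$.
\item For each $j$, the measure $\phi\mapsto\E[N_j(\phi)]$ has a density $f_j$ on $\mathcal D$ that is positive and four times continuously differentiable. The function $\lambda$ is four times continuously differentiable on $(0,T)$.
\item The kernel is three times continuously differentiable and supported on $[-1,1]$, with $\int K=1$ and $\int u^lK(u)\,du=0$ for $l=1,2,3$. The bandwidth satisfies $nh^8\to0$ and $nh^6/(\log n)^2\to\infty$.
\end{enumerate}
\end{assumption}

The bandwidth $h=n^{-1/7}$ satisfies part (c). The next example shows that part (b) is compatible with strong dependence between $A$ and $X$.

\begin{example}[Individual-specific switching rates]
Given $A$, let $X$ be a stationary Markov chain on a finite subset of $\R^p$. Let its transition rates $\gamma_{xy}$ be arbitrary positive bounded measurable functions of $A$, and put $\gamma_x=\sum_{y\neq x}\gamma_{xy}$. Then
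\[
f_j(s,t)=\sum_{y-x=z_j}\lambda(t)r(y)\,
\E\Big[w(S_0)\1(X_0=x)\gamma_{xy}e^{-\gamma_xs-\gamma_y(t-s)}Ae^{-AH_{xy}(s,t)}\Big],
\]
where $H_{xy}(s,t)=r(x)\Lambda(s)+r(y)\{\Lambda(t)-\Lambda(s)\}$. This is positive whenever $z_j$ is a difference of two states. For each $l$, the function $a^le^{-aH_{xy}(s,t)}$ is bounded over $a>0$ and compact subsets of $\mathcal D$. We may therefore differentiate under the expectation, and part (b) holds whenever $\lambda$ has four continuous derivatives on $(0,T)$. No moment of $A$ needs to exist.
\end{example}

The derivative of $\Psi$ at $\rho$ has the form $\delta\mapsto\sum_j\iint\psi_j\delta_j$. The vector-valued functions $\psi_j$ are obtained from \eqref{eq:dc} and \eqref{eq:dGamma} in the Appendix by the chain rule. Define
\begin{equation}
\xi=\sum_{j=1}^J\big\{M_j(\psi_j/f_j)-N_j(\rho_j\psi_j/f_j)\big\},
\label{eq:influence}
\end{equation}
and let $\wh\xi$ be the same expression computed from $\wh\rho$ and the $\wh f_j$.

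\begin{theorem}[Root-$n$ asymptotic normality]
\label{thm:clt}
Under Assumption \ref{ass:estimation}, $\xi$ is bounded, $\E\xi=0$, and
\[
\sqrt n(\wh\vartheta-\vartheta)=\sqrt n\,\Pp_n\xi+o_p(1)\toD N(0,\Sigma),
\qquad \Sigma=\E[\xi\xi'].
\]
Moreover, $\Pp_n\wh\xi\,\wh\xi'\toP\Sigma$.
\end{theorem}

\begin{remark}[Limits of the estimation result]
Theorem \ref{thm:clt} needs more than Theorem \ref{thm:main}: a pre-spell record, jump sizes that have positive probability, and smooth densities. It covers increments of $\Lambda$ over intervals bounded away from zero. We do not claim a $\sqrt n$ rate for increments that start at zero or for the distribution of $A$, and we do not claim that $\wh\vartheta$ is efficient.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

A second spell is not needed to allow fixed effects in the mixed proportional hazard model. When the regressors are stationary given the effect, a time-shifted regressor path supplies a comparison group with the same unobserved composition. That comparison identifies the slope, duration dependence, and the joint distribution of the effect and the regressors, even if the regressors are never seen after exit. In the two classes of Theorem \ref{thm:main}, identification fails exactly when the regressors have no effect or some combination of them never varies. For regressors with discrete jumps, the comparison also yields explicit estimators with standard large-sample inference.

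\appendix

\section{Proofs}
\label{app:proofs}

When two structures are compared, we write $q=\wt\lambda/\lambda$ and $b=\wt\beta-\beta$. All paths are taken in one bounded set that serves both structures. On this set $r$ and $\wt r$ are bounded above, and bounded below by some $\underline r>0$. We abbreviate $r_t=r(X_t)$ and $H_t=H_t(X)$, and $C$ denotes a nonrandom constant. By \eqref{eq:model}, the density of $\tau$ on $(0,T)$ is
\begin{equation}
\lambda(t)m(t),\qquad m(t)=\E[Ar_te^{-AH_t}].
\label{eq:density}
\end{equation}
The variables $Ae^{-AH_t}$ and $A^2e^{-AH_t}$ are bounded for each $t>0$, because $H_t\ge\underline r\Lambda(t)$.

Two consequences of Assumption \ref{ass:stationarity} are used repeatedly. First, a right-continuous process with left limits has at most countably many fixed times of discontinuity, so a stationary one has none. Second, in $\mathcal M_2$ the expected number of jumps in a set is a locally finite, translation-invariant measure. Hence there is a finite $\kappa$ such that, for Borel $g\ge0$,
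\begin{equation}
\E\sum_{s:\,X_s\neq X_{s-}}g(s)=\kappa\int g(s)\,ds .
\label{eq:campbell}
\end{equation}

\subsection{Proofs of Lemma \ref{lem:laplace} and Proposition \ref{prop:ratio}}

\begin{proof}[Proof of Lemma \ref{lem:laplace}]
Let $B$ be an event determined by $X$ on $[-L,s]$, and let $0\le u<\underline r\{\Lambda(t)-\Lambda(s)\}$. The integrated hazard reaches $H_s+u$ before time $t$, so \eqref{eq:model} gives
\[
\Pp(B,\ \tau>s,\ H_{\tau\wedge t}-H_s>u)=\E\big[\1_Be^{-AH_s}e^{-Au}\big].
\]
The left-hand side is determined by the objects listed in the lemma. The right-hand side is the Laplace transform of the finite measure $\E[\1_Be^{-AH_s};A\in da]$, and its values on an interval determine that measure. Varying $B$ determines $e^{-aH_s(x)}\Pp(A\in da,\,X|_{[-L,s]}\in dx)$. Multiplying by the known function $e^{aH_s(x)}$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ratio}]
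Fix $t\in(0,T)$ and put $V^\varepsilon=\varepsilon^{-1}\{H_t(\theta_\varepsilon X)-H_t(X)\}$. We first show that
\begin{equation}
\E|V^\varepsilon-V_t|\to0\qquad\text{as }\varepsilon\downarrow0.
\label{eq:L1}
\end{equation}
In $\mathcal M_1$, a change of variables gives
\[
V^\varepsilon=\frac1\varepsilon\int_t^{t+\varepsilon}\lambda(s-\varepsilon)r_s\,ds
-\frac1\varepsilon\int_0^\varepsilon\lambda(s)r_s\,ds
-\int_\varepsilon^t\frac{\lambda(s)-\lambda(s-\varepsilon)}{\varepsilon}r_s\,ds,
\]
which converges boundedly to $V_t$ by right-continuity. In $\mathcal M_2$, let $l=\lambda\1_{(0,t]}$ and $l_\varepsilon(s)=\varepsilon^{-1}\int_{s-\varepsilon}^sl(v)\,dv$. Writing $r_{v+\varepsilon}-r_v$ as a sum of jumps gives $V^\varepsilon=\sum_sl_\varepsilon(s)(r_s-r_{s-})$. By \eqref{eq:campbell}, $\E|V^\varepsilon-V_t|\le C\int|l_\varepsilon-l|$. This tends to zero because $l$ is integrable.

Now take $0\le s_1<\cdots<s_k<t$, and let $\varphi(X)$ be a bounded continuous function of $(X_{s_1},\ldots,X_{s_k})$. For $0<\varepsilon<t-s_k$, the quantity
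\[
\Delta(\varepsilon)=\E\big[\{\varphi(\theta_\varepsilon X)-\varphi(X)\}\1(\tau>t)\big]
\]
involves only regressor values before exit, so it is the same in both structures. Stationarity gives $\E[\varphi(X)e^{-AH_t(X)}]=\E[\varphi(\theta_\varepsilon X)e^{-AH_t(\theta_\varepsilon X)}]$. Therefore
\[
\frac{\Delta(\varepsilon)}\varepsilon
=\frac1\varepsilon\E\Big[\varphi(\theta_\varepsilon X)\big\{e^{-AH_t(X)}-e^{-AH_t(\theta_\varepsilon X)}\big\}\Big]
=\E\big[\varphi(\theta_\varepsilon X)Ae^{-A\bar H}V^\varepsilon\big],
\]
where $\bar H$ lies between $H_t(X)$ and $H_t(\theta_\varepsilon X)$. Since $\bar H\ge\underline r\Lambda(t)$, the factor $\varphi(\theta_\varepsilon X)Ae^{-A\bar H}$ converges boundedly to $\varphi(X)Ae^{-AH_t}$. By \eqref{eq:L1},
\[
\Delta(\varepsilon)/\varepsilon\to\E[\varphi(X)Ae^{-AH_t}V_t].
\]
Define the finite measure $\mu_t(dx)=\E[Ae^{-AH_t};X|_{[0,t]}\in dx]$. The functions $\varphi$ determine finite signed measures on paths on $[0,t)$, and $X_t=X_{t-}$ almost surely in both structures. Hence
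\begin{equation}
V_t(x)\,\mu_t(dx)=\wt V_t(x)\,\wt\mu_t(dx).
\label{eq:shift-measure}
\end{equation}

The joint distribution of $\tau$ and the path up to $\tau$ is $\lambda(t)r(x_t)\mu_t(dx)\,dt$ on $\{\tau<T\}$. By uniqueness of disintegration, for almost every $t$,
\begin{equation}
\lambda(t)r(x_t)\,\mu_t(dx)=\wt\lambda(t)\wt r(x_t)\,\wt\mu_t(dx).
\label{eq:exit-measure}
\end{equation}
Both sides of \eqref{eq:ratio} are thus densities of the measure \eqref{eq:shift-measure} with respect to the measure \eqref{eq:exit-measure}. Since $Ae^{-AH_t}>0$, the latter measure has the same null sets as the distribution of $X|_{[0,t]}$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:nonproportional}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\beta\neq0$ and that Assumption \ref{ass:rank} holds. Consider any observationally equivalent structure in $\mathcal M$. By Lemma \ref{lem:laplace} and the scale normalization, it is enough to show that $b=0$ and that $q$ is constant almost everywhere. Proposition \ref{prop:ratio} gives
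\begin{equation}
\wt V_t=q(t)e^{b'X_t}V_t\qquad\text{a.s., for almost every }t.
\label{eq:key}
\end{equation}

\emph{Sufficiency in $\mathcal M_1$.} By Fubini's theorem and right-continuity, almost surely \eqref{eq:key} holds for all $t\in[0,T)$. Put
\[
W_t=\lambda(t)r_t-V_t=\lambda(0)r_0+\int_0^t\dot\lambda(s)r_s\,ds .
\]
Then \eqref{eq:key} is equivalent to $\wt W_t=q(t)e^{b'X_t}W_t$. On a nonrandom interval $[0,\delta]$, both $W$ and $\wt W$ are Lipschitz and bounded below by a positive constant. On this interval $\wt\lambda\wt r/\wt W=\lambda r/W$, and $b'X_t=\log\wt W_t-\log W_t-\log q(t)$ is Lipschitz. Its derivative is, almost everywhere,
\[
\frac{\dot{\wt\lambda}\,\wt r}{\wt W}-\frac{\dot\lambda r}{W}-\frac{\dot q}q
=\frac{\dot q}q\Big(\frac{\lambda r}W-1\Big)=\frac{\dot q}q\,\frac VW .
\]
Thus $e(t):=\E|b'(X_t-X_0)|\le C\int_0^t\E|V_s|\,ds$ for $t\le\delta$. As $s\downarrow0$, $V_s\to0$ boundedly, so $e(t)=o(t)$. Stationarity and the triangle inequality give $e(t)\le k\,e(t/k)$ for every $t>0$ and every integer $k\ge1$. Letting $k\to\infty$ shows that $e\equiv0$. Assumption \ref{ass:rank} now gives $b=0$.

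Consequently $\wt W_t=q(t)W_t$ on $[0,T)$. Taking right derivatives gives $(\dot q\lambda+q\dot\lambda)r=\dot qW+q\dot\lambda r$, that is, $\dot q(t)V_t=0$. Suppose that $\dot q\neq0$ on some open interval. Almost surely $V=0$ there, so $r=W/\lambda$ is locally Lipschitz there, with derivative $\dot\lambda(\lambda r-W)/\lambda^2=0$. Then $\beta'X$ is almost surely constant on the interval, and by stationarity on all of $\R$. This contradicts Assumption \ref{ass:rank}, since $\beta\neq0$. Hence $q$ is constant.

\emph{Sufficiency in $\mathcal M_2$.} The function $m$ in \eqref{eq:density} is positive. It is continuous on $(0,T)$ by dominated convergence, since $X$ has no fixed discontinuities. The same holds for $\wt m$, and $q=m/\wt m$ almost everywhere. Change $\wt\lambda$ on a null set so that $q$ is continuous on $(0,T)$. By \eqref{eq:campbell}, this almost surely leaves $\wt V$ unchanged. By right-continuity, almost surely \eqref{eq:key} then holds for all $t\in(0,T)$.

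Let $E=\{t\in(0,T):V_t=0\text{ a.s.}\}$. If $t\in(0,T)\setminus E$, there is a path that satisfies \eqref{eq:key} everywhere, has $V_t\neq0$, and does not jump at $t$. Along this path $X$, $V$ and $\wt V$ are constant near $t$. Therefore $q$ is constant near $t$.

We claim that $E$ has no accumulation point. Let $\pi(u)$ be the probability that $r(X)$ has exactly one jump in $(0,u]$. If $t<t'$ both belong to $E$, then $V_{t'}-V_t=0$ almost surely. A single jump of $r(X)$ in $(t,t']$ would make this difference nonzero, so $\pi(t'-t)=0$. An accumulation point would therefore give a sequence $u_k\downarrow0$ with $\pi(u_k)=0$. By stationarity, almost surely none of the intervals $(iu_k,(i+1)u_k]$, with $i\in\mathbb Z$ and $k\ge1$, would contain exactly one jump of $r(X)$. Jumps are isolated, so $r(X)$ would have no jumps at all. This contradicts Assumption \ref{ass:rank} and proves the claim. The continuous function $q$ is thus locally constant outside a locally finite set, and so it is constant.

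Suppose that the first jump after time zero occurs before $T$ and goes from $x$ to $y$. At that time \eqref{eq:key} reads
\[
e^{b'y}r(y)-e^{b'x}r(x)=e^{b'y}\{r(y)-r(x)\},
\]
which gives $b'(y-x)=0$. By stationarity, the same holds almost surely for the first jump after each rational time, provided that it occurs less than $T$ time units later. Every jump is of this form. Hence $b'X$ is almost surely constant, and $b=0$.

\emph{Necessity.} Suppose that $b'X_t$ is almost surely constant in $t$ for some $b\neq0$. Put $\wt\beta=\beta+b$, $\wt\lambda=\lambda$ and $\wt A=Ae^{-b'X_0}$. The hazard is unchanged. Assumption \ref{ass:stationarity} holds for $(\wt A,X)$ because $b'X_0$ is invariant under shifts. So the slope is not identified.

Suppose instead that $\beta=0$. Put $\wt\beta=0$ and $\wt\Lambda=(e^\Lambda-1)/(e-1)$. Given $(A,X)$, let $\wt A$ be gamma distributed with shape $A$ and scale $e-1$. The new structure belongs to $\mathcal M$, and
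\[
\E[e^{-\wt A\wt\Lambda(t)}\mid A,X]=\{1+(e-1)\wt\Lambda(t)\}^{-A}=e^{-A\Lambda(t)} .
\]
It is therefore observationally equivalent to the original, although $\wt\Lambda\neq\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonproportional}]
Here $H_t=\sum_j\int_0^t\lambda_j(s)\1(X_s=j)\,ds\ge\int_0^t\min_j\lambda_j(s)\,ds>0$. Applying the argument for $\mathcal M_2$ to each summand gives \eqref{eq:L1} with $V_t=\sum_{0<s\le t}\{\lambda_{X_s}(s)-\lambda_{X_{s-}}(s)\}$. The rest of the proof of Proposition \ref{prop:ratio} is unchanged, with $\lambda_{x_t}(t)$ in place of $\lambda(t)r(x_t)$. Put $q_j=\wt\lambda_j/\lambda_j$. By right-continuity, almost surely $\wt V_t=q_{X_t}(t)V_t$ for all $t\in(0,T)$.

Fix $k$ and $0<\delta<t<T$. By (i) and continuity, there are a state $j$ and an interval $(s,s')\subset(0,\delta)$ on which $\lambda_j\neq\lambda_k$. On a path as in (ii), $V$ and $\wt V$ are constant on $[\delta,t]$ and $V\neq0$ there. Hence $q_k$ is constant on $[\delta,t]$, and therefore on $(0,T)$. For any $j\neq k$, a first jump from $j$ to $k$ now gives $q_k\lambda_k-q_j\lambda_j=q_k(\lambda_k-\lambda_j)$ at the jump time. Thus $q_j=q_k$.
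\end{proof}

\subsection{Proof of Theorem \ref{thm:lag}}

\begin{proof}
Consider an observationally equivalent structure in $\mathcal M(L)$, and put $X^*=\theta_{-L}X$.

\emph{Step 1: a rearrangement inequality.} Fix $0<\ell<\min(L,T)$. Choose $u_0>0$ such that $H_\ell(x)>u_0$ and $\wt H_\ell(x)>u_0$ for every path $x$. For $u,v\in[0,u_0)$, let $t_u(x)$ and $\wt t_v(x)$ be the times at which $H(x)$ reaches $u$ and $\wt H(x)$ reaches $v$. Both are less than $\ell$. Put $G_x(u)=\wt H_{t_u(x)}(x)$. Fix $u,v\in(0,u_0)$ and define
\[
B=\{x:\wt t_v(x)<t_u(x)\}=\{x:G_x(u)>v\},\qquad D=\1_B(X)-\1_B(X^*),
\]
\[
I=\1\{\tau>t_u(X)\},\qquad \wt I=\1\{\tau>\wt t_v(X)\}.
\]
The indicators $I=\1(H_{\tau\wedge\ell}>u)$ and $\wt I=\1(\wt H_{\tau\wedge\ell}>v)$ are functions of the data. Membership of $x$ in $B$ is determined by the path up to time $t_u(x)\wedge\wt t_v(x)$. Hence $\1_B(X)$ is observed when $I=1$ or $\wt I=1$, and $\1_B(X^*)$ is determined by $X$ on $[-L,0]$. Thus $DI$ and $D\wt I$ are functions of the data.

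In the first structure $\E[I\mid A,X]=e^{-Au}$, and $(A,X)\eqD(A,X^*)$. It follows that $\E[DI]=0$. The same argument shows that $D\wt I$ has mean zero in the second structure, and so also in the first. Therefore
\[
\E[D(\wt I-I)]=0 .
\]
If $D=1$, then $X\in B$ and $\wt I\ge I$. If $D=-1$, then $X\notin B$ and $\wt I\le I$. So $D(\wt I-I)\ge0$, and this variable must vanish almost surely. On $\{D=1\}$, the conditional probability given $(A,X)$ that $\wt t_v(X)<\tau\le t_u(X)$ is positive. Hence $\Pp(D=1)=0$. Since $\E D=0$, we conclude that $D=0$ almost surely.

This holds simultaneously for all rational $u,v\in(0,u_0)$. The functions $G_x$ are continuous and satisfy $0\le G_x(u)\le Cu$. Hence there is a $u_1>0$ such that, almost surely, $G_X=G_{X^*}$ on $[0,u_1)$.

\emph{Step 2: the slope and an initial interval.} Taking right derivatives gives, almost surely,
\begin{equation}
q\{t_u(X)\}\exp\{b'X_{t_u(X)}\}=q\{t_u(X^*)\}\exp\{b'X^*_{t_u(X^*)}\},\qquad 0\le u<u_1 .
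\label{eq:lag-derivative}
\end{equation}
At $u=0$ this says that $b'(X_0-X_{-L})=0$, so $b=0$ by \eqref{eq:lag-rank}. Because $\beta\neq0$, condition \eqref{eq:lag-rank} also provides a realization of the pair of paths that satisfies \eqref{eq:lag-derivative} and has different initial values of $r$. Label the two paths $x$ and $y$ so that $r(x_0)<r(y_0)$, and put $\sigma(t)=t_{H_t(x)}(y)$. For small $t$ we have $q(t)=q\{\sigma(t)\}$, and $\sigma(t)/t\to r(x_0)/r(y_0)<1$ as $t\downarrow0$. The iterates of $\sigma$ from any small $t$ therefore tend to zero. By continuity, $q=q(0)$ near zero.

\emph{Step 3: continuation.} Replace $(\wt\lambda,\wt A)$ by $(\wt\lambda/q(0),q(0)\wt A)$. This leaves the hazard unchanged, and Lemma \ref{lem:laplace} does not use the scale normalization. Let
\[
a=\sup\{t<T:\lambda=\wt\lambda\text{ on }[0,t]\}>0,
\]
and suppose that $a<T$. Choose $a'$ with $a<a'<\min(a+L,T)$. Since $a'-L<a$, Lemma \ref{lem:laplace} shows that the structures agree on the distribution of $(A,X|_{[-L,a'-L]})$. By stationarity at lag $L$, they agree on the distribution of $(A,X|_{[0,a']})$.

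For $t\in[a,a']$, the expectations that define $m(t)$ and $\wt m(t)$ in \eqref{eq:density} are thus taken under the same distribution. Both $H_t$ and $\wt H_t$ are at least $\underline r\Lambda(a)$, so the mean value theorem gives
\[
|m(t)-\wt m(t)|\le C\int_a^t|\lambda(s)-\wt\lambda(s)|\,ds .
\]
On $[a,a']$, $m$ is bounded away from zero, $\wt\lambda$ is bounded, and $\lambda m=\wt\lambda\wt m$ almost everywhere. Hence $|\lambda(t)-\wt\lambda(t)|\le C\int_a^t|\lambda-\wt\lambda|$ there. Gronwall's inequality gives $\lambda=\wt\lambda$ on $[a,a']$, contrary to the definition of $a$.

So $a=T$, and the normalization at $t^\circ$ gives $q(0)=1$. Lemma \ref{lem:laplace} completes the proof.
\end{proof}

\subsection{Proofs for estimation}

\begin{proof}[Proof of Proposition \ref{prop:moment}]
Put $H(s,t)=r(X_0)\Lambda(s)+r(X_0+z_j)\{\Lambda(t)-\Lambda(s)\}$. On $\{Z=z_j\}$ we have $H_t=H(S_1,t)$ for $S_1\le t\le S_2$, $t<T$. Define
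\[
F(A,X)=\1(Z=z_j)\,w(S_0)\int_0^{S_2}\phi(S_1,t)e^{-AH(S_1,t)}\,dt,
\qquad F_\varepsilon=F(A,\theta_\varepsilon X).
\]
As $\varepsilon$ moves between consecutive jump times of $X$, the times $S_0,S_1,S_2$ of the shifted path decrease at unit speed, while its initial state and first jump size stay fixed. On such an interval $F_\varepsilon$ is continuously differentiable. Its derivative has a nonrandom bound, because $\lambda(s)$ and $Ae^{-AH(s,t)}$ are bounded on the support of $\phi$.

Just before a jump time, $F_\varepsilon=0$, because $\phi(s,\cdot)=0$ for small $s$. At a jump time, $F_\varepsilon=0$, because $w(0)=0$. Hence $\varepsilon\mapsto F_\varepsilon$ is Lipschitz with a nonrandom constant. By stationarity $\E F_\varepsilon$ does not depend on $\varepsilon$, so dominated convergence gives $\E\dot F_0=0$.

The derivative $\dot F_0$ vanishes off $\{Z=z_j\}$. On that event,
\begin{align*}
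\dot F_0={}&-\int_0^{S_2}\{\dot w(S_0)\phi(S_1,t)+w(S_0)\partial_s\phi(S_1,t)\}e^{-AH_t}\,dt
-w(S_0)\phi(S_1,S_2)e^{-AH_{S_2}}\\
&+w(S_0)\int_0^{S_2}\phi(S_1,t)\,\partial_sH(S_1,t)\,Ae^{-AH_t}\,dt ,
\end{align*}
where terms outside the support of $\phi$ are zero. By \eqref{eq:model}, the first line is $\E[M_j(\phi)\mid A,X]$. Also,
\[
\partial_sH(s,t)=\lambda(s)\{r(X_0)-r(X_0+z_j)\}=-\rho_j(s,t)\,\lambda(t)\,r(X_0+z_j).
\]
The conditional density of $\tau$ between $S_1$ and $S_2$ is $A\lambda(t)r(X_0+z_j)e^{-AH_t}$. So the second line is $-\E[N_j(\rho_j\phi)\mid A,X]$. Taking expectations gives \eqref{eq:moment}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Since $\beta\neq0$ and the $z_j$ span $\R^p$, we have $c\neq0$. Thus $\|\rho\|>0$ on $\mathcal D$. Let $\mathcal K\subset\mathcal D$ be a compact set whose interior contains the closure of the set of arguments of $\rho$ that receive weight in \eqref{eq:c-formula} and in $\Gamma(t_1),\Gamma(y_1),\ldots,\Gamma(y_d)$. Supremum norms are taken over $\mathcal K$.

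\emph{Step 1: first-step rates.} Put $g_j=\rho_jf_j$, which has four continuous derivatives. For small $h$ and $(s,t)\in\mathcal K$, Proposition \ref{prop:moment} gives
\[
\E\wh f_j(s,t)=\iint K_{s,t}f_j,\qquad \E\wh g_j(s,t)=\iint K_{s,t}g_j .
\]
By Taylor's theorem, both biases are $O(h^4)$ uniformly on $\mathcal K$. Their first derivatives tend to zero uniformly.

Let $\partial^\alpha$ be a derivative in $(s,t)$ of order $|\alpha|\le1$. From \eqref{eq:N} and \eqref{eq:M},
\[
|\partial^\alpha N_j(K_{s,t})|+|\partial^\alpha M_j(K_{s,t})|\le Ch^{-2-|\alpha|}\1(|S_1-s|\le h).
\]
Indeed, the extra derivative in \eqref{eq:M} costs a factor $h^{-1}$, but that term is integrated over an interval of length at most $2h$. By \eqref{eq:campbell}, $\Pp(|S_1-s|\le h)\le2\kappa h$, so the variances are $O(h^{-3-2|\alpha|})$. These variables are also Lipschitz in $(s,t)$, with constant $Ch^{-4}$.

Apply Bernstein's inequality and a union bound on a grid of mesh $n^{-2}$. Since $nh/\log n\to\infty$, the deviations of $\partial^\alpha\wh f_j$ and $\partial^\alpha\wh g_j$ from their means are uniformly $O_p[\{\log n/(nh^{3+2|\alpha|})\}^{1/2}]$. The bandwidth conditions then give
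\begin{equation}
\|\wh f_j-f_j\|_\infty+\|\wh g_j-g_j\|_\infty=o_p(n^{-1/4}),
\label{eq:rate}
\end{equation}
together with uniform consistency of the first derivatives. Since $f_j$ is bounded away from zero on $\mathcal K$, the same conclusions hold for $\wh\rho_j$. Moreover, uniformly on $\mathcal K$,
\begin{equation}
\wh\rho_j-\rho_j=(\wh g_j-\rho_j\wh f_j)/f_j+o_p(n^{-1/2}).
\label{eq:ratio-linear}
\end{equation}

\emph{Step 2: linearization.} Let $Q(a_1,a_2,a_3)=a_1\|a_2\|/\|a_3\|$. Let $Q_1,Q_2,Q_3$ be its three Jacobian matrices at $(\rho(s,v),\rho(v,t),\rho(s,t))$. The derivatives of \eqref{eq:c-formula} and of $\Gamma(y)$ in a direction $\delta$ are, respectively,
\begin{gather}
\iiint k(s,v,t)\{Q_1\delta(s,v)+Q_2\delta(v,t)+Q_3\delta(s,t)\}\,ds\,dv\,dt,
\label{eq:dc}\\
-\int_{t_0}^y\!\int k_0(s)\frac{\rho(s,t)'\delta(s,t)}{\|\rho(s,t)\|^3}\,ds\,dt .
\label{eq:dGamma}
\end{gather}
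The remainders are $O(\|\delta\|_\infty^2)$, because $\|\rho\|$ is bounded away from zero on $\mathcal K$. The remaining operations in \eqref{eq:beta-formula} and \eqref{eq:Lambda-formula} are smooth, since $c_j<1$ and $\Gamma(t_1)>0$. In each term of \eqref{eq:dc}, integrate out the variable on which $\delta$ does not depend. This gives
\begin{equation}
\Psi(\rho+\delta)-\Psi(\rho)=\sum_j\iint\psi_j\delta_j+O(\|\delta\|_\infty^2).
\label{eq:Psi-linear}
\end{equation}
Each $\psi_j$ is a finite sum of terms $\chi(s,t)\1(t\in\mathcal I)$, where $\mathcal I$ is a fixed interval and $\chi$ is continuously differentiable and supported in $\mathcal K$. The functions $\chi$ and their first derivatives depend continuously, in the supremum norm, on $\rho$ and its first derivatives.

Put $\phi_j=\psi_j/f_j$. For a function $\phi$, write $\phi^h(u,v)=\iint\phi(s,t)K_{s,t}(u,v)\,ds\,dt$. By \eqref{eq:rate}, \eqref{eq:ratio-linear}, \eqref{eq:Psi-linear} and Fubini's theorem,
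\[
\wh\vartheta-\vartheta=\sum_j\iint\phi_j(\wh g_j-\rho_j\wh f_j)+o_p(n^{-1/2})=\Pp_n\xi^h+o_p(n^{-1/2}),
\]
where $\xi^h=\sum_j[M_j(\phi_j^h)-N_j\{(\rho_j\phi_j)^h\}]$. The bias bound in Step 1 gives $\E\xi^h=O(h^4)=o(n^{-1/2})$.

\emph{Step 3: removal of the smoothing.} The functions $\phi_j$ are continuously differentiable in their first argument, so differentiation in that argument commutes with smoothing. The functions $\phi_j^h$, $(\partial_s\phi_j)^h$ and $(\rho_j\phi_j)^h$ are uniformly bounded. They converge to $\phi_j$, $\partial_s\phi_j$ and $\rho_j\phi_j$ at every point whose second coordinate is not an endpoint of one of the intervals $\mathcal I$.

In \eqref{eq:N} and \eqref{eq:M}, the second coordinate is $\tau$, $S_2$, or a variable of integration. Neither $\tau$ nor $S_2$ has an atom in $(0,T)$, by \eqref{eq:density} and \eqref{eq:campbell}. Hence $\xi^h\to\xi$ almost surely and boundedly. It follows that $\xi$ is bounded and $\E\xi=0$, and that
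\[
\E\|\sqrt n\,\Pp_n(\xi^h-\xi)\|^2\le\E\|\xi^h-\xi\|^2+n\|\E\xi^h\|^2\to0 .
\]
The central limit theorem gives the stated limit distribution.

\emph{Step 4: the covariance estimator.} For $\phi$ supported in $\mathcal K$,
\[
|M_j(\phi)|+|N_j(\phi)|\le C(\|\phi\|_\infty+\|\partial_s\phi\|_\infty).
\]
By Step 1 and the continuity noted in Step 2, the estimated versions of $\phi_j$ and $\rho_j\phi_j$ converge in probability in this norm. Therefore $\max_{i\le n}\|\wh\xi_i-\xi_i\|\toP0$. The law of large numbers gives $\Pp_n\wh\xi\,\wh\xi'\toP\Sigma$.
\end{proof}

\end{document}
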